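# Square-root rates for cross-validation prediction intervals under stability alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberger and Leeb proved that cross-validation prediction intervals are approximately valid conditionally on the training data. They assume that the stability coefficient $\eta$ is small, the number of folds is large, and three boundedness conditions hold. Their bound has at best cube-root order. We remove the boundedness conditions and the need for many folds. For $n$ observations in folds of size $m$, we show that the worst-case conditional coverage error at a fixed level has exact order $n^{-1/2}+\eta+\sqrt{\eta/m}$. We also prove a distribution-free tail inequality for the Kolmogorov distance between the residual distribution and the conditional prediction-error distribution. It gives the rate $n^{-1/2}+\sqrt\eta\log(e/\eta)$, and we show that some logarithmic factor is unavoidable.

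## 1. Setting and previous results

Let $Z_i=(X_i,Y_i)$, $0\le i\le n$, be i.i.d., with $Y_i$ real, and let $T=(Z_1,\dots,Z_n)$. Partition $\{1,\dots,n\}$ into $k\ge2$ folds $K_l$ of sizes $m_l$, and let $l(i)$ be the fold containing $i$. Put
$$m=\min_l m_l,\qquad N=km,\qquad a_i=\frac1{km_{l(i)}}\le\frac1N .$$
Thus $N=n$ for equal folds, and $N\ge k$ always.

A measurable algorithm, not necessarily symmetric, produces a predictor $\mu$ from $T$ and a predictor $\mu_l$ from the data outside $K_l$. Define
$$R_i=Y_i-\mu_{l(i)}(X_i),\qquad \hat F(s)=\sum_i a_i1\{R_i\le s\},$$
$$F(s)=\mathbb P(Y_0-\mu(X_0)\le s\mid T),\qquad \Delta=\|\hat F-F\|_\infty .$$

Except in Corollary 4(ii), we assume, as in [SL], that $Y_0$ has a conditional Lebesgue density given $X_0=x$. Let $L(x)\in(0,\infty]$ be its supremum, with the convention $\infty\cdot0=0$. The stability coefficient of [SL] is
$$\eta=\frac1k\sum_l\eta_l,\qquad \eta_l=\mathbb E\min\{1,\;L(X_0)\,|\mu(X_0)-\mu_l(X_0)|\}.$$

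Let $\hat q_u=\inf\{s:\hat F(s)\ge u\}$. For $\alpha=(\alpha_1,\alpha_2)$ with $0\le\alpha_1<\alpha_2\le1$, the CV interval is $\mu(X_0)+[\hat q_{\alpha_1},\hat q_{\alpha_2}]$. Since $F$ is continuous, its conditional coverage error is
$$\mathrm{err}_\alpha=|F(\hat q_{\alpha_2})-F(\hat q_{\alpha_1})-(\alpha_2-\alpha_1)|,$$
and the definition of quantiles gives $\Delta\le\sup_\alpha \mathrm{err}_\alpha\le2\Delta$.

The CV+ interval [BCRT] instead runs between the $\alpha_1$- and $\alpha_2$-quantiles of the points $\mu_{l(i)}(X_0)+R_i$ with weights $a_i$. We write $\mathrm{err}^+_\alpha$ for its conditional coverage error.

**Previous results.** Steinberger and Leeb [SL, Theorem 2.6] prove that, for every function $g$ and all $c_1,c_2,\varepsilon>0$,
$$\begin{aligned}\mathbb E\Delta\le{}& \mathbb P(|Y_0-g(X_0)|\ge c_1)+\mathbb P(|\mu(X_0)-g(X_0)|>c_2)+\mathbb E\min\{1,\varepsilon L(X_0)\}\\&+\sqrt{\Big(\tfrac{2(c_1+c_2)}\varepsilon+2\Big)\Big(\tfrac1{4(k-1)}+5\eta\Big)}.\end{aligned}$$
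Even when the density, the noise and the estimation error are all bounded, this has order $(1/k+\eta)^{1/3}$. Their Theorem 2.4 deduces $\mathbb E\Delta\to0$ from $\eta\to0$, $k\to\infty$ and stochastic boundedness of these three quantities. Their Appendix A.2 poses the problem of finding an analogue of the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality for $\Delta$.

The closest related results are the following.

- Amann, Leeb and Steinberger [ALS] obtain validity uniformly in $\alpha$, treat CV+, and handle distributions without densities by inflating the intervals. Their validity theorems assume $k\to\infty$ and a stochastically bounded prediction error. Amann [A] treats general conformity scores, also under stochastic boundedness.
- Liang and Barber [LB, Theorem 3.3] need no bound on the prediction error. They bound the conditional undercoverage of the jackknife+ by a quantity of order $\min(r,n)^{-1/2}+(B\beta_r)^{1/4}$. Here $B=\mathbb EL(X_0)$, and $\beta_r$ is the mean change in the prediction when $r$ observations are added. From one-step stability $\beta$, via $\beta_r\le r\beta$, this gives $n^{-1/2}+(B\beta)^{1/6}$.
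- Pournaderi and Xiang [PX] give bounds under the stronger assumption of uniform stability.
- Barber et al. [BCRT] obtain a square-root loss for *marginal* coverage. Bian and Barber [BB] show that conditional coverage can fail without stability.

## 2. New results

Throughout, $C$ and $c$ denote positive universal constants.

**Theorem 1 (distribution-free uniform bound).** For all $0<t\le1$,
$$\mathbb P(\Delta>t)\le \frac{C}{t^2}\Big(\frac1N+\eta\log^2\frac et\Big).$$
Consequently,
$$\mathbb E\Delta\le C\Big(N^{-1/2}+\sqrt\eta\,\log\frac e\eta\Big).$$

In particular, the conclusions of [SL, Theorem 2.4] hold whenever $\eta\to0$ and $N\to\infty$. The accuracy of the predictor plays no role.

**Theorem 2 (fixed level).** For every $\alpha$,
$$\mathbb E\,\mathrm{err}_\alpha\le C\Big(N^{-1/2}+\eta+\sqrt{\eta/m}\Big).$$

**Theorem 3 (lower bounds).** In each case below there is an example with $\eta\le\eta_0$ that satisfies the stated inequality. In all examples, $Y_0$ is uniform on $[0,1)$ and independent of $X_0$, and the algorithm is symmetric with predictions in $[-2,2]$.

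(a) Fix $0\le\alpha_1<\alpha_2<1$. For all $k\ge2$, all equal fold sizes $m\ge1$ and all $\eta_0\in(0,1]$,
$$\mathbb E\,\mathrm{err}_\alpha\ge c_\alpha\big(n^{-1/2}+\eta_0+\sqrt{\eta_0/m}\big),$$
where $c_\alpha>0$ depends only on $\alpha$.

(b) For $0<\sqrt{\eta_0}\le t\le1/3$ and $k=n\ge1/t$,
$$\mathbb P(\Delta>t)\ge c\,\eta_0/t^2.$$

(c) For all sufficiently small $\eta_0>0$ and $k=n\ge\eta_0^{-2}$,
$$\mathbb E\Delta\ge c\sqrt{\eta_0}\,\log^{1/4}(1/\eta_0).$$

By (a), Theorem 2 is sharp for every sample size, number of equal folds and stability level. By (b), no DKW-type inequality in terms of $\eta$ can have an exponential tail, and the stability term of Theorem 1 is optimal up to its logarithm. By (c), validity at all levels simultaneously is strictly harder than validity at one level. For i.i.d. residuals the two rates coincide.

**Corollary 4.** (i) For CV+,
$$\mathbb E\sup_\alpha\mathrm{err}^+_\alpha\le C\big(N^{-1/2}+\sqrt\eta\log(e/\eta)\big),\qquad \mathbb E\,\mathrm{err}^+_\alpha\le C\big(N^{-1/2}+\sqrt\eta\big).$$

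(ii) Let the distribution of $Z_0$ be arbitrary. For $\gamma>0$, define $\eta^{(\gamma)}$ like $\eta$, with $L\equiv1/\gamma$. Let $I_\alpha^\gamma$ be the CV or CV+ interval enlarged by $\gamma$ at each end. Then
$$\mathbb E\sup_\alpha\big(\alpha_2-\alpha_1-\mathbb P(Y_0\in I^\gamma_\alpha\mid T)\big)_+\le C\Big(N^{-1/2}+\sqrt{\eta^{(\gamma)}}\log\frac e{\eta^{(\gamma)}}\Big).$$

So the corresponding coverage guarantees of [ALS] do not need stochastic boundedness. Their necessity result for that assumption concerns interval length.

**What remains open.** The optimal power of the logarithm in $\mathbb E\Delta$ lies between $1/4$ and $1$, and we do not determine it. We also do not claim that Theorem 1 has optimal dependence on the fold size, or that its $1/N$ term has the optimal tail.

## 3. Preliminaries

For predictors $g,g'$ independent of $Z_0$, let
$$\partial(g,g')=\mathbb E\min\{1,L(X_0)|g(X_0)-g'(X_0)|\}.$$
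This satisfies the triangle inequality. For nonrandom $g,g'$ and $s$, conditioning on $X_0$ gives
$$\mathbb P\big(1\{Y_0-g(X_0)\le s\}\ne1\{Y_0-g'(X_0)\le s\}\big)\le\partial(g,g').\tag{1}$$

Let $F_l$ be the conditional distribution function of $Y_0-\mu_l(X_0)$ given $T$. It is continuous and does not depend on the data in $K_l$. By (1), $d_l=\|F-F_l\|_\infty$ satisfies $\mathbb Ed_l\le\eta_l$.

Suppose some observations in $K_l$ are replaced by independent copies, and mark the resulting objects with a star. Since $\mu_l^*=\mu_l$, the triangle inequality gives
$$\mathbb E\|F-F^*\|_\infty\le\partial(\mu,\mu^*)\le2\eta_l,\qquad \partial(\mu_{l'},\mu_{l'}^*)\le2(\eta_l+\eta_{l'}).\tag{2}$$

Finally, put
$$U_i=F(R_i),\qquad V_i=F_{l(i)}(R_i),\qquad G(u)=\sum_ia_i1\{U_i\le u\}.$$
Then $|U_i-V_i|\le d_{l(i)}$. Given the data outside $K_l$, the variables $V_i$, $i\in K_l$, are i.i.d. uniform on $[0,1]$. Note also that $\sum_ia_i\eta_{l(i)}=\eta$.

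## 4. Proof of Theorem 1

Bounding the error separately on each of $1/\delta$ cells costs $\eta/\delta$, which is the source of the cube root in [SL]. We show that all cells at one scale together cost only $O(\eta)$.

We test the residuals against a data-dependent function and then resample one observation. This follows the spirit of the stability arguments in [BNS+] and [FV]. The main new step is Lemma 6.

### 4.1 One scale

Fix $\delta$ with $4/\sqrt N\le\delta\le1$. Put $\beta=\delta^{1/4}$ and $h=4\beta/\sqrt N\le\delta$, and define
$$\kappa(u)=e^{-|u|/\delta},\qquad \psi(x)=\int_0^x\min(1,|z|/h)\,1\{|z|\le\delta\}\,dz.$$
The function $\psi$ is odd and nondecreasing, and $|\psi|\le\delta$. For $v\in[0,1]^n$ let
$$M_v(u)=\sum_ja_j\kappa(u-v_j),\qquad \bar M(u)=\int_0^1\kappa(u-x)\,dx\le2\delta.$$
Write $M=M_U$, $f=M-\bar M$, $\kappa_j(u)=\kappa(u-U_j)$, and
$$Q=\frac1\delta\int_{\mathbb R} f\,\psi(f)\,du\in[0,4\delta].$$

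**Proposition 5.** $\mathbb EQ\le C(\eta+\delta^{1/4}/N)$.

*Proof.* **Step 1: resampling.** Let $\omega(A)=\min(1,3\delta/A)$. The map $A\mapsto\psi(A-\bar M(u))$ is nondecreasing, 1-Lipschitz, and constant for $A\ge3\delta$. Hence, for $A,A'>0$,
$$\psi(A-\bar M)-\psi(A'-\bar M)\le\big(\min(A,3\delta)-\min(A',3\delta)\big)_+\le\omega(A)(A-A')_+.\tag{3}$$

Define
$$\varphi_v(x)=\frac1\delta\int\kappa(u-x)\,\psi(M_v(u)-\bar M(u))\,du.$$
If $\|v-v'\|_\infty=d$, then $M_v/M_{v'}\in[e^{-d/\delta},e^{d/\delta}]$. By (3), the corresponding values of $\psi$ differ by at most $3d$. Since $\kappa$ has integral $2\delta$ and total variation $2$,
$$|\varphi_v(x)-\varphi_{v'}(x')|\le2|x-x'|+6\|v-v'\|_\infty.\tag{4}$$
Moreover, $Q=\sum_ia_i\varphi_U(U_i)-\int_0^1\varphi_U$.

Let $T^i$ be $T$ with $Z_i$ replaced by an independent copy, and let $F^i,R_j^i,U^i$ be computed from $T^i$. The vector $U^i$ has the law of $U$, and $V_i$ is uniform and independent of $T^i$. Therefore
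$$\mathbb E\int_0^1\varphi_U=\mathbb E\varphi_{U^i}(V_i).$$
Put $\tilde U^i=(F(R^i_j))_{j\le n}$. By (2) and (4),
$$\mathbb EQ\le14\eta+\mathbb E\sum_ia_i\big[\varphi_U(U_i)-\varphi_{\tilde U^i}(U_i)\big].\tag{5}$$

Let $\rho(s,s')=\exp\{-|F(s)-F(s')|/(2\delta)\}$. Since $1-\rho^2\le2(1-\rho)$,
$$M_{\tilde U^i}\ge M-a_i\kappa_i-2\sum_{j\ne i}a_j\kappa_j\big(1-\rho(R_j,R_j^i)\big).$$
Terms with $l(j)=l(i)$ vanish, because then $R_j^i=R_j$. Also $\omega(M-a_i\kappa_i)\le2\omega(M)$, because $a_i\le\delta$. Applying (3) with $A=M-a_i\kappa_i$, the sum in (5) is at most $\mathrm I+8\,\mathrm{II}$, where
$$\mathrm I=\frac1\delta\int\sum_ia_i\kappa_i\,[\psi(f)-\psi(f-a_i\kappa_i)]\,du,$$
$$\mathrm{II}=\sum_{l(i)\ne l(j)}a_ia_j\,g_{ij}\big(1-\rho(R_j,R^i_j)\big),\qquad g_{ij}=\frac1{2\delta}\int\omega(M)\kappa_i\kappa_j\,du.$$

The weights $g_{ij}$ are symmetric. From $(\kappa*\kappa)(x)=(\delta+|x|)e^{-|x|/\delta}$ and $M\omega(M)\le3\delta$ we obtain
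$$g_{ij}\le\rho(R_i,R_j),\qquad\sum_ia_ig_{ij}\le3\delta.\tag{6}$$

**Step 2: the term I.** The bracket in $\mathrm I$ is at most $(|f|+1/N)/(Nh)$, and it vanishes where $M>4\delta$. The function $\delta^{-1}M1\{M\le4\delta\}$ is at most $4$ and has integral at most $2$. Since $\psi(\beta h)=\beta^2h/2$, every real $x$ satisfies
$$|x|\le\beta h+\frac{2x\psi(x)}{\beta^2h}.$$
Consequently,
$$\mathrm I\le\frac{2\beta}N+\frac2{N^2h}+\frac{8\delta Q}{N\beta^2h^2}\le\frac{3\beta}N+\frac Q2.$$

**Step 3: the term II.** Lemma 6 below and the second bound in (6) give $\mathbb E\,\mathrm{II}\le C\eta$. Substituting both estimates into (5) and subtracting $\mathbb EQ/2$ proves the proposition. ∎

**Lemma 6.** For $i,j$ in different folds, there are random variables $\Gamma_{ji}\ge0$ with $\mathbb E\Gamma_{ji}\le20(\eta_{l(i)}+\eta_{l(j)})$ such that
$$g_{ij}\big(1-\rho(R_j,R_j^i)\big)\le\frac{2g_{ij}}\delta\,(d_{l(i)}+d_{l(j)})+12(\Gamma_{ij}+\Gamma_{ji}).$$

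*Proof.* Write
$$b_j=R_j^i,\qquad b_i=R_i^j,\qquad\tau_j=|R_j-b_j|,\qquad\tau_i=|R_i-b_i|.$$
Let $l=l(j)$, and define $\rho_l$ like $\rho$ with $F_l$ in place of $F$. With $A_j=\{b_i-\tau_j,\,b_i,\,b_i+\tau_j\}$, set
$$\Gamma_{ji}=1\{|b_i-b_j|\le2\tau_j\}+\sum_{z\in A_j}\rho_l(z,R_j)\big(1-\rho_l(R_j,b_j)\big).$$
Define $\Gamma_{ij}$ by exchanging $i$ and $j$.

*The expectation.* Condition on all variables except $Y_j$, including the resampled copies. This fixes $b_i$, $\tau_j$, $A_j$ and $F_l$. The interval $I$ with endpoints $R_j,b_j$ is a translate by $Y_j$ of a fixed interval of length $\tau_j$. It therefore contains any given point with probability at most $w=\min(1,L(X_j)\tau_j)$. Likewise, the indicator in $\Gamma_{ji}$ has conditional mean at most $4w$.

The measure $\nu_z(ds)=(2\delta)^{-1}\rho_l(z,s)\,dF_l(s)$ has mass at most $2$. Since $\rho_l(z,s)\ge\rho_l(z,R_j)\rho_l(R_j,s)$,
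$$\nu_z(I)\ge\rho_l(z,R_j)\big(1-\rho_l(R_j,b_j)\big).$$
By Fubini, $\nu_z(I)$ has conditional mean at most $2w$. Thus $\mathbb E\Gamma_{ji}\le10\,\mathbb Ew$. As $X_j$ is independent of the two predictors defining $\tau_j$, (2) gives $\mathbb Ew\le2(\eta_{l(i)}+\eta_{l(j)})$.

*The inequality.* Call $j$ *exposed* if either $|b_i-b_j|\le2\tau_j$, or $\rho(R_i,R_j)\le2\rho(z,R_j)$ for some $z\in A_j$. If $j$ is exposed, then
$$g_{ij}\big(1-\rho(R_j,b_j)\big)\le g_{ij}\,d_l/\delta+6\Gamma_{ji}.\tag{7}$$
This is immediate if $|b_i-b_j|\le2\tau_j$ or $d_l>\delta$. Otherwise $|\log\rho-\log\rho_l|\le d_l/\delta\le1$. Then (6) gives $g_{ij}\le2e\,\rho_l(z,R_j)$, and also $1-\rho\le1-\rho_l+d_l/\delta$. These two bounds yield (7).

There are three cases.

1. If $\tau_j\ge\tau_i$, then $j$ is exposed. Indeed, when $|b_i-b_j|>2\tau_j$, one of the points $b_i\pm\tau_j$ lies between $R_i$ and $R_j$.
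2. If $\rho(R_i,b_i)\ge1/2$, then $j$ is exposed, with $z=b_i$.
3. Otherwise $\tau_i>\tau_j$, so $i$ is exposed by case 1 with the indices exchanged. Moreover $1-\rho(R_j,b_j)\le1\le2(1-\rho(R_i,b_i))$.

Apply (7) to $j$ in the first two cases and to $i$ in the third. ∎

### 4.2 Summing over scales

We now show the dependence of $f,h,Q$ on $\delta$ by subscripts. Let $D(u)=G(u)-u$ on $[0,1]$ and $D=0$ elsewhere. Since $G(F(s)-)\le\hat F(s)\le G(F(s))$, we have $\Delta\le\|D\|_\infty$.

Let $p_\delta(u)=e^{-|u|/\delta}/(2\delta)$ and $D_\delta=p_\delta*D$, so that $D_\delta'=f_\delta/(2\delta)$. Taking Fourier transforms shows that $p_{2\delta}=\frac14p_\delta+\frac34p_\delta*p_{2\delta}$. Hence
$$|D_\delta-D_{2\delta}|(u)=\tfrac34|D_\delta-p_{2\delta}*D_\delta|(u)\le\frac3{16\delta}\int e^{-|u-v|/(2\delta)}|f_\delta(v)|\,dv.$$
For $|x|\ge h_\delta$ we have $|\psi(x)|\ge\frac12\min(|x|,\delta)$. So every $x$ satisfies
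$$|x|\le h_\delta+\sqrt{2x\psi(x)}+2x\psi(x)/\delta.$$
By Cauchy–Schwarz,
$$\|D_\delta-D_{2\delta}\|_\infty\le h_\delta+\sqrt{Q_\delta}+Q_\delta/\delta.\tag{8}$$

At the coarsest scale, $\|D_2\|_\infty\le\|D\|_\infty/4$, because $p_2\le1/4$ and $D$ is supported in $[0,1]$.

At the finest scale we use $D(v)\ge D(u)-(v-u)$ for $v\ge u$. The density $p_\delta$ centered at $u+\delta$ gives mass $1/(2e)$ to $(-\infty,u)$. Therefore
$$D_\delta(u+\delta)\ge\big(1-\tfrac1{2e}\big)D(u)-\tfrac1{2e}\|D\|_\infty-2\delta.$$
Together with the mirror-image bound for $-D_\delta(u-\delta)$, this gives
$$\|D_\delta\|_\infty\ge(1-1/e)\|D\|_\infty-2\delta.\tag{9}$$

Choose a power of two $\delta_0\in(t/66,t/33]$. We may assume $\delta_0\ge4/\sqrt N$, since otherwise the asserted tail bound exceeds one for large $C$. Sum (8) over the powers of two $\delta\in[\delta_0,1]$. Using (9), $\sum_\delta h_\delta\le7\delta_0$ and $1-1/e-1/4>1/3$, we get
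$$\tfrac13\|D\|_\infty\le9\delta_0+\sum_\delta\big(\sqrt{Q_\delta}+Q_\delta/\delta\big).$$
If $\sum_\delta\sqrt{Q_\delta}\le\delta_0$, it follows that $\Delta\le33\delta_0\le t$. By Chebyshev's inequality, Minkowski's inequality and Proposition 5,
$$\mathbb P(\Delta>t)\le\frac1{\delta_0^2}\Big(\sum_\delta\sqrt{\mathbb EQ_\delta}\Big)^2\le\frac C{t^2}\Big(\eta\log^2\frac et+\frac1N\Big).$$
Integrating over $t\ge N^{-1/2}+\sqrt\eta\log(e/\eta)$, and bounding the probability by one below that point, gives the bound on $\mathbb E\Delta$. ∎

## 5. Proof of Theorem 2

**Step 1: a variance bound.** For $u\in\mathbb R$, put
$$H_l(u)=\frac1{m_l}\sum_{i\in K_l}\big(1\{V_i\le u\}-\mathbb P(V_i\le u)\big),\qquad H=\frac1k\sum_lH_l.$$
We claim that
$$\mathbb EH(u)^2\le\frac1N+\frac{8\eta}m.\tag{10}$$
The covariance argument is the classical one of [RW] and [DW], applied here to whole folds on the quantile scale.

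We may assume $0<u<1$. For $l\ne l'$, let $H_l^{l'}$ be $H_l$ after all of $K_{l'}$ has been resampled. Both $H_l$ and $H_l^{l'}$ are centered given everything except the original data in $K_l$, and $H_{l'}^l$ does not depend on those data. The same holds with $l,l'$ exchanged. Hence
$$\mathbb EH_lH_{l'}=\mathbb E(H_l-H_l^{l'})(H_{l'}-H_{l'}^l).\tag{11}$$

Mark the resampling of $K_{l'}$ with a star, and condition on the data defining $\mu_l$ and $\mu_l^*$. Let $q,q^*$ be $u$-quantiles of $F_l,F_l^*$, and let $w$ be the conditional value of $\partial(\mu_l,\mu_l^*)$. For $i\in K_l$, the events $\{R_i\le q\}$ and $\{R_i^*\le q\}$ differ with probability at most $w$, by (1). The events $\{R^*_i\le q\}$ and $\{R_i^*\le q^*\}$ are nested, and their probabilities differ by $|F_l^*(q)-F_l(q)|\le w$.

So $H_l-H_l^{l'}$ is an average of $m_l$ conditionally independent centered variables, each of variance at most $2w$. By (2),
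$$\mathbb E(H_l-H_l^{l'})^2\le4(\eta_l+\eta_{l'})/m.$$
Now (11), Cauchy–Schwarz and $\mathbb EH_l^2\le1/m$ prove (10).

**Step 2: from $V_i$ to $U_i$.** Fix $u\in[0,1]$ and let $n_l(r)=\#\{i\in K_l:|V_i-u|\le r\}$. Then
$$|G(u)-u|\le|H(u)|+\frac1k\sum_l\frac{n_l(d_l)}{m_l}.$$
Since $d_l$ may depend on the data in $K_l$, we bound $n_l(d)$ for all $d$ at once.

We may assume $\eta>0$, since the argument works with any upper bound in place of $\eta$. Put $\lambda=\min\{\sqrt{m\eta},1/(4e)\}$ and $r_l=\lambda/m_l$. Let $\xi_l$ be the largest integer $j\ge2$ with $n_l(jr_l)\ge j$, or $0$ if there is none. For every $d\ge0$,
$$n_l(d)\le d/r_l+n_l(r_l)+\xi_l.$$
Indeed, if $j=n_l(d)>d/r_l$, then $n_l(jr_l)\ge j$. Furthermore,
$$\mathbb P(n_l(jr_l)\ge j)\le\binom{m_l}j(2jr_l)^j\le(2e\lambda)^j,$$
so $\mathbb E\xi_l^2\le C\lambda^2$. Finally, almost surely,
$$\frac1k\sum_l\frac{n_l(r_l)}{m_l}\le\frac{2\lambda}m+|H(u+\lambda/m)|+|H(u-\lambda/m)|.$$

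Let $\bar d=k^{-1}\sum_ld_l$ and $\sigma^2=1/N+\eta/m$. As $\lambda/m\le\sigma$, these estimates and (10) give
$$|G(u)-u|\le\bar d/\lambda+A(u),\qquad\text{with }\ \mathbb EA(u)^2\le C\sigma^2.$$

**Step 3: quantiles.** Let $v\in[0,1]$. If $F(\hat q_v)>v+t$, then $G(v+t)\le v$. If $F(\hat q_v)<v-t$, then $G(v-t)\ge v$. Thus
$$\mathbb P(|F(\hat q_v)-v|>t)\le\mathbb P(\bar d/\lambda>t/2)+C\sigma^2/t^2.$$
Integrating over $t\ge\sigma$ gives
$$\mathbb E|F(\hat q_v)-v|\le 2\eta/\lambda+C\sigma\le C(\eta+\sigma).\tag{12}$$
Apply this with $v=\alpha_1$ and $v=\alpha_2$. ∎

## 6. Proof of Corollary 4

(i) We compare CV with CV+, as in [BCRT] and [ALS]. Put
$$p=\hat F(Y_0-\mu(X_0)),\qquad p^+=\sum_ia_i1\{R_i\le Y_0-\mu_{l(i)}(X_0)\}.$$
Up to null sets, CV+ covers $Y_0$ exactly when $\alpha_1\le p^+<\alpha_2$. Also $\mathbb P(p<v\mid T)=F(\hat q_v)$.

By (1), $\zeta=\mathbb E(|p-p^+|\mid T)$ has mean at most $\eta$. Markov's inequality gives, for $t>0$,
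$$F(\hat q_{v-t})-\zeta/t\le\mathbb P(p^+<v\mid T)\le F(\hat q_{v+t})+\zeta/t.$$
Here quantiles at levels below $0$ or above $1$ are $-\infty$ or $+\infty$. Take $t=\sqrt\eta$, and apply Theorem 1 for the uniform bound and (12) for the fixed-level bound. If $\eta=0$, then $p=p^+$ almost surely.

The uniform bound also holds for the symmetric intervals built from $|R_i|$, which are those studied in [LB]. The same argument applies, with $2\Delta$ and $2\eta$ in place of $\Delta$ and $\eta$.

(ii) Let $\xi_i$ be independent uniform variables on $[0,1]$. Use features $(X_i,Y_i)$ and responses $Y_i+\gamma\xi_i$, but keep the original predictors. In this model $L\equiv1/\gamma$, so Theorem 1 and part (i) apply with $\eta^{(\gamma)}$. The response and each finite interval endpoint increase by an amount in $[0,\gamma]$. Coverage in the new model therefore implies $Y_0\in I_\alpha^\gamma$. ∎

## 7. Proof of Theorem 3

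In all examples $L\equiv1$. Predictors based on modular sums were used in [BB] to defeat conditional coverage without stability. Part (c) nests the modular strategy from the classical hat-guessing puzzle across several scales.

### Part (a)

Put $\bar\alpha=\alpha_2-\alpha_1\in(0,1)$ and $r=\lceil\alpha_2n\rceil-\lceil\alpha_1n\rceil\le\bar\alpha n+1$. We give three examples.

*Example 1.* Always predict $0$. The coverage is a sum of $r$ uniform spacings, so $\sqrt n(\text{coverage}-\bar\alpha)$ converges in law to $\mathcal N(0,\bar\alpha(1-\bar\alpha))$. The mean error is positive for each $n$. Hence $\mathbb E\,\mathrm{err}_\alpha\ge c_\alpha/\sqrt n$.

*Example 2.* Let $X_0$ be Bernoulli$(\eta_0)$. Predict $-2x$ from samples of size $n$, and $0$ from smaller samples. Then $\eta=\eta_0$, and the mean coverage is $(1-\eta_0)r/(n+1)$. Hence $\mathbb E\,\mathrm{err}_\alpha\ge\bar\alpha\eta_0-1/n$.

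*Example 3.* Let $X_0=\pm1$ with probability $\theta/2$ each, and $X_0=0$ otherwise, where
$$\theta=(1-\alpha_2)\min\{\sqrt{\eta_0/m},\,1/(40m)\}.$$
Predict $-2$ if $x$ equals the product of the nonzero training features, and predict $0$ otherwise. The empty product is $1$. Deleting a fold matters only if both $X_0$ and some feature in that fold are nonzero. So $\eta\le m\theta^2\le\eta_0$. Also $F(s)=(1-\theta/2)s$ on $[0,1]$.

Suppose $n\theta\ge1$. The product $\Pi$ of all nonzero features in $T$ equals $-1$ with probability at least $(1-1/e)/2>0.3$. When $\Pi=-1$, we can have $R_i\ne Y_i$ only if $X_i\neq0$ and its fold contains another nonzero feature. The expected number of such indices is at most $nm\theta^2$. Their number therefore exceeds $n\theta/4$ with probability at most $4m\theta\le0.1$.

So, on an event of probability at least $0.2$ determined by the features, at least $n(1-\theta/4)\ge\alpha_2n$ residuals are i.i.d. uniform and the others are at least $2$. Given such features, the mean coverage is at most
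$$\frac{(1-\theta/2)\,r}{n(1-\theta/4)}\le(1-\theta/4)(\bar\alpha+1/n).$$
Thus $\mathbb E\,\mathrm{err}_\alpha\ge\bar\alpha\theta/20-1/n$. This inequality is trivial when $n\theta<1$.

The bound from Example 1 absorbs the terms $1/n$. The largest of the three errors is therefore at least $c_\alpha(n^{-1/2}+\eta_0+\theta)$. Since $\sqrt{\eta_0/m}\le\eta_0+1/m$, this proves (a).

### Part (b)

Take Example 3 with $m=1$ and $\theta=3t$. Add to each feature an independent flag, present with probability $p/n$, where $p=\eta_0/(2\theta^2)\le1$. Use the rule of Example 3 if some training point is flagged, and predict $0$ otherwise. Since $n\theta\ge1$,
$$\eta\le\theta p/n+p\theta^2\le\eta_0.$$
With probability at least $0.3\cdot p/2$, some point is flagged and $\Pi=-1$. On this event $\hat F(1)=1$ and $F(1)=1-\theta/2$, so $\Delta>t$. Hence $\mathbb P(\Delta>t)\ge\eta_0/(120t^2)$.

### Part (c)

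**Construction.** Let $J$ be the largest integer with $J(J+1)\le\log_2(1/\eta_0)$. Put
$$\varepsilon=\sqrt{\eta_0/(5J)},\qquad w_r=2^{-r(r+1)/2}\quad(0\le r\le J).$$
Let $\mathbb P(X_0=r)=\varepsilon/w_r$ for $1\le r\le J$, and give the remaining mass to $0$. This is possible because $w_J\ge\sqrt{\eta_0}$, so $\sum_r\varepsilon/w_r\le2\varepsilon/w_J<1$.

From any training sample, construct nested intervals $W_r$ of length $w_r$, starting with $W_0=[0,1)$. For $r=1,\dots,J$:

- Split $W_{r-1}$ into $2^r$ equal half-open pieces, numbered $0,\dots,2^r-1$ from the left.
- Call observation $i$ *$r$-active* if $X_i=r$ and $Y_i\in W_{r-1}$.
- Let $S_r$ be the sum modulo $2^r$, over the $r$-active observations, of the number of the piece containing $Y_i$.
- Let $W_r$ be piece number $S_r$.

The predictor is $\mu(r)=w_r1\{S_r=0\}$ for $r\ge1$, and $\mu(0)=0$.

**Distribution of $S_r$.** Condition on $Z_1$, on all features, on the responses with $X_i<r$, and on the set of $r$-active indices. If some $i\ge2$ is $r$-active, then $S_r$ is conditionally uniform. A union bound over the possible intervals $W_{r-1}$ shows that there is no such index with probability at most
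$$\xi=w_J^{-1}(1-\varepsilon)^{n-1}.$$
For small $\eta_0$ and $n\ge\eta_0^{-2}$, we have $\xi\le\varepsilon/2$. The same statements hold for the sum $S_r'$ computed without $Z_1$, using its own set of active indices.

**Stability.** Let $E_s$ be the event that observation $1$ is $s$-active. When $X_1=s$, the interval $W_{s-1}$ is unchanged by deleting $Z_1$. Hence $\mathbb P(E_s)=\varepsilon2^s$.

If none of $E_1,\dots,E_r$ occurs, then $S_r=S_r'$. These events are determined by each of the two conditionings above. Therefore
$$\mathbb P\big(1\{S_r=0\}\ne1\{S_r'=0\}\big)\le2\cdot2^{-r}\sum_{s\le r}\varepsilon2^s+2\xi\le5\varepsilon.$$
Since $\mathbb P(X_0=r)\,w_r=\varepsilon$, it follows that $\eta\le5J\varepsilon^2=\eta_0$.

**Discrepancy.** Let $s_*$ be the left endpoint of $W_J$, and put $I_r=W_r\cap(s_*,1)$. Suppose $X_i=r$ and $Y_i\in W_r$. Deleting observation $i$ leaves $W_{r-1}$ unchanged and makes the $r$th sum zero. Hence $R_i=Y_i-w_r<s_*$.

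Also $R_i\le Y_i$ for every $i$. Writing $P_n$ for the empirical law of the training pairs, we obtain
$$\hat F(s_*)\ge P_n(Y\le s_*)+\sum_{r=1}^JP_n(X=r,\,Y\in I_r),\qquad F(s_*)\le s_*+\varepsilon\sum_{r=1}^J1\{S_r=0\}.$$

The classical DKW inequality [M] states that the empirical distribution function of $n$ i.i.d. variables has uniform error above $x$ with probability at most $2e^{-2nx^2}$. Apply it to $Y$ and to $X+Y$. Each empirical probability above can then be replaced by its population value at an expected cost of at most $C/\sqrt n$. So
$$\mathbb E\Delta\ge\varepsilon\sum_{r=1}^J\Big(\frac{\mathbb E|I_r|}{w_r}-\mathbb P(S_r=0)\Big)-\frac{CJ}{\sqrt n}.$$

For $r<J$, we have $|I_r|\ge w_r/2$ whenever $W_{r+1}$ lies in the left half of $W_r$. This has probability at least $(1-\xi)/2$. Moreover $\mathbb P(S_r=0)\le2^{-r}+\xi$. For sufficiently small $\eta_0$, it follows that
$$\mathbb E\Delta\ge\varepsilon\Big(\frac{(J-1)(1-\xi)}4-1-J\xi\Big)-CJ\eta_0\ge\frac{\varepsilon J}5.$$
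Finally, $\varepsilon J=\sqrt{\eta_0J/5}$ and $J\sim\sqrt{\log_2(1/\eta_0)}$, which proves (c). ∎
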